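\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[british]{babel}
\newcommand\asmz{\ensuremath{\alpha_S(m_Z)}}
\newcommand\pt{\ensuremath{p_{\mathrm T}}}
\newcommand\dd{\mathrm{d}}
\newcommand\A{\mathcal{A}}
\newcommand\Lm{\mathcal{L}}
\allowdisplaybreaks

\begin{document}
\title{Three-loop heavy-quark mass effects in the\\ $Z$-boson transverse-momentum distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dependence of the Collins--Soper kernel on a heavy-quark mass $m$ is
computed at three loops in QCD, for all colour factors and all values of $mb$,
where $b$ is the impact parameter. The result is given in terms of finite
integrals. It supplies the ingredient needed to raise the resummation of the
$Z$-boson transverse-momentum distribution with massive quarks from NNLL$'$ to
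N$^3$LL accuracy, as required for determinations of the strong-coupling
constant. The massless limit reproduces the known three-loop coefficient. For
$mb\gg1$ the kernel approaches its decoupling limit as $\ln(mb)/(mb)^2$, whereas
the approach is exponential at two loops. No fit to data is performed.
\end{abstract}

\section*{Introduction}
The strong coupling enters nearly every prediction for hadron colliders, and its
world average, $\asmz=0.1180\pm0.0009$~\cite{PDG}, is still uncertain at almost
the per-cent level. The Sudakov region of the $Z$-boson transverse-momentum
(\pt) distribution is among its most sensitive probes. Camarda, Ferrera and
Schott obtained $\asmz=0.1191^{+0.0013}_{-0.0016}$ from Tevatron data, with
predictions at next-to-next-to-next-to-leading-logarithmic (N$^3$LL)
accuracy~\cite{CFS}. ATLAS applied the method at approximate N$^4$LL accuracy and
found $\asmz=0.1183\pm0.0009$~\cite{ATLAS}. Both fits are based on five massless
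flavours, although the distribution peaks close to the bottom-quark mass. The
mismatch is covered by a flavour-model uncertainty, which is $-0.0003$ in the
first analysis and $^{+0.00040}_{-0.00029}$ in the second. Cridge, Marinelli and
Tackmann have argued that neglecting quark masses can bias the result
substantially, and that they must be part of the prediction~\cite{CMT}.

The obstacle to including them at the accuracy of these fits is the
Collins--Soper kernel~\cite{CSS}, which multiplies the large logarithm of the $Z$
mass. For massless quarks it is known at three~\cite{LZ,V16} and
four~\cite{DMV,MZZ} loops. Heavy-quark-initiated production was first treated in
Ref.~\cite{NKOY}. Pietrulewicz, Samitz, Spiering and Tackmann established the
factorisation for $\pt\sim m$, and computed the two-loop kernel and boundary
terms needed at NNLL$'$ accuracy~\cite{PSST}. Flavour thresholds in the kernel
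are further studied in Ref.~\cite{DPT}. N$^3$LL accuracy requires the kernel at
three loops. To our knowledge, only its two limits are available at this order:
the massless one, and the threshold term for $mb\to\infty$, which was extracted
in Ref.~\cite{HPS} from the operator matrix element of Ref.~\cite{ABB}. The
region which determines \asmz{} lies between them.

This paper gives the three-loop kernel for arbitrary $mb$. The main difficulty is
the non-abelian colour factor $C_FC_AT_F$, which involves the massive quark
triangle and is not accessible through the vacuum polarisation alone. We show
that it is given by a known two-loop self-energy and one new finite function. The
improvement over Refs.~\cite{CFS,ATLAS,PSST} concerns the theoretical prediction.
We do not refit the data, and we claim no new value or uncertainty for \asmz.

\section*{Methodology}
We set $a=\alpha_S/(4\pi)=g^2/(16\pi^2)$, $b_0=2e^{-\gamma_E}$ and
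$\bar z=1-z$, and we use the pole mass. The dimension is $d=4-2\epsilon$, and the
$\overline{\rm MS}$ factors are implied. The kernel $K$ enters the $b$-space
cross section through the factor $(m_{\ell\ell}^2b^2/b_0^2)^K$. Up to its
ultraviolet counterterm, which is independent of the masses, we write it as
\begin{equation}
K(b)=-4C_F\int\frac{\dd^2q}{\pi q^2}\,\bigl(1-e^{iq\cdot b}\bigr)\,\A(q^2),
\qquad \A=a+\mathcal O(a^2).
\label{eq:K}
\end{equation}

The kernel is extracted from the soft Wilson loop $W$ with lines of finite
length~\cite{V20}. Two cusps are placed at the transverse positions $0$ and $b$.
From each cusp start the light-like segments $sn$, with $0<s<L'$, and $t\bar n$,
with $0<t<L$. Transverse links close the contour at the far ends. Then
$K=\partial\ln W/\partial\ell$ for $\ell=\ln(LL')\to\infty$. We use the
mostly-plus metric and $2n\cdot\bar n=-1$. The squared distance between an $n$
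segment and an $\bar n$ segment is $\sigma$ or $\sigma+b^2$, with $\sigma=st>0$,
so that Euclidean propagators can be used. The links do not contribute to $K$:
their diagrams are either independent of $\ell$ by boost invariance, or have a
derivative suppressed by $b^2/(LL')$.

Integrating out a quark adds a gauge-invariant term to the gluon action. Its
quadratic part multiplies the kinetic term by $Z_k=1+\Pi(k^2)$, where
$\Pi(k^2)=\Pi(0)-aT_FP(k^2)$ and
\begin{equation}
\begin{split}
P(k^2)&=8\int_0^1\!\dd z\,z\bar z\ln\Bigl(1+\frac{z\bar zk^2}{m^2}\Bigr)
=\int_{4m^2}^\infty\frac{\dd M^2}{M^2}\,\frac{\rho\,k^2}{k^2+M^2},\\
\rho&=\frac43\Bigl(1+\frac{2m^2}{M^2}\Bigr)\sqrt{1-\frac{4m^2}{M^2}} .
\end{split}
\label{eq:P}
\end{equation}
We include the same factor in the gauge-fixing term. This leaves the ghost action
unchanged and gives the propagator $\delta_{\mu\nu}D(k^2)$, with
$D=1/(k^2Z_k)$. As in the dispersive method~\cite{GHJP}, $D$ is a superposition
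of propagators $1/S$ with $S=k^2+M^2$.

By non-abelian exponentiation~\cite{Gath,FT}, three classes of diagrams give the
quark-loop terms of $\ln W$ at order $a^3$. They are single exchange with
self-energy corrections, crossed double exchange, and three gluons joined at a
vertex. The $d^{abc}$ part of the triangle vanishes by Furry's theorem, and a
quark box attached four times to the contour starts at order $a^4$. Terms with
two quark loops occur only in single exchange. In the other two classes it is
therefore enough to work to first order in the quark loop, and flavours add.

\paragraph{Single exchange.}
We write a propagator as a superposition of Gaussians $e^{-\tau k^2}$. The
longitudinal Fourier transform of each is $e^{-\sigma/4\tau}/(4\pi\tau)$. Since
$\partial_\ell\int\dd s\,\dd t=\int\dd\sigma$, the derivative sets the
longitudinal momentum to zero and supplies a factor $1/\pi$. Terms proportional
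to $q_\mu q_\nu$ vanish on a closed contour. The result is Eq.~(\ref{eq:K}) with
$\A=a_0/(1+\Pi_{\rm tot})$, where $a_0$ is the bare coupling and
$\Pi_{\rm tot}(q^2)$ is the full self-energy.

\paragraph{Crossed exchange.}
The colour factor is $-C_FC_A/2$. Let $\varepsilon,\bar\varepsilon=\pm1$ be the
order of the two gluons along the $n$ and $\bar n$ halves of the contour. The
gluons cross when $(1+\varepsilon\bar\varepsilon)/2=1$. Assign $\eta=+1$ to an
attachment at $0$ and $\eta=-1$ to one at $b$. The orientation of the contour
weights each attachment with its $\eta$, and on each half the order is fixed by
the $\eta$ of the attachment nearer to the cusp. After the sum over positions,
the $\varepsilon\bar\varepsilon$ term survives only when the same gluon is the
nearer one on both halves. With the position-space propagators
$D_\pm(\sigma)=D(\sigma)\pm D(\sigma+b^2)$, this gives
\begin{equation}
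\begin{split}
\ln W_2=-\frac{g^4C_FC_A}{8}\int\dd\sigma_1\,(\ell-\ln\sigma_1)D_-(\sigma_1)
\Bigl[&\int\dd\sigma_3\,(\ell-\ln\sigma_3)D_-(\sigma_3)\\
&-2\int_0^{\sigma_1}\!\dd\sigma_3\ln\frac{\sigma_1}{\sigma_3}\,D_+(\sigma_3)\Bigr].
\end{split}
\end{equation}
For a propagator $1/S_i$, the variable $\sigma_i$ is exponentially distributed
with mean $4\tau_i$, and $\tau_i$ with mean $1/S_i$. The average of
$\ln\sigma_3$ is then $\ln(b_0^2/S_3)$. That of
$\theta(\sigma_1-\sigma_3)\ln(\sigma_1/\sigma_3)$ is $\ln(1+\tau_1/\tau_3)$ at
fixed $\tau_i$, and finally
\begin{equation}
V(S_1,S_3)=\frac{S_3}{S_3-S_1}\ln\frac{S_3}{S_1}.
\end{equation}
With $e_i=e^{ik_i\cdot b}$, the contribution to the kernel is
\begin{equation}
K_2=4C_FC_Aa^2\int\frac{\dd^2k_1\,\dd^2k_3}{\pi^2S_1S_3}\,(1-e_1)
\Bigl[(1+e_3)V-(1-e_3)\Bigl(\ell+\ln\frac{S_3}{b_0^2}\Bigr)\Bigr].
\label{eq:K2}
\end{equation}

\paragraph{Three-gluon vertex.}
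Let gluons 1 and 2 attach to the $n$ segments and gluon 3 to the $\bar n$
segments, with $k_1+k_2+k_3=0$. Their correlator is
\begin{equation}
ig f^{abc}\,(n\cdot\bar n)\,\bigl(\tilde B\,n\cdot k_1-B\,n\cdot k_2\bigr)
D(k_1^2)D(k_2^2)D(k_3^2),
\label{eq:vertex}
\end{equation}
where $\tilde B$ is $B$ with $1\leftrightarrow2$, and $B=1$ at tree level.

In the triangle, call $p_a$, $p_b$, $p_c$ the quark momenta between the vertices
12, 23, 31. Since $n^2=0$, the Dirac trace reduces to
$-8(n\cdot\bar n)(n\cdot p_a)(p_{bT}\cdot p_{cT}+m^2)$. We give the three lines
the Feynman parameters $\bar zx$, $z$, $\bar z\bar x$. The denominator is
\begin{equation}
\Delta=m^2+\bar z^2x\bar x\,k_1^2+z\bar z\,(xk_2^2+\bar xk_3^2),
\end{equation}
and the shift of the loop momentum replaces $n\cdot p_a$ by
$\bar z\bar x\,n\cdot k_1-z\,n\cdot k_2$. With $y_T=\bar zxk_{1T}-zk_{3T}$, the
loop integration gives
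\begin{equation}
B-1=8aT_F\int_0^1\!\dd z\,\dd x\,z\bar z\left[\frac{(1-\epsilon)\Gamma(\epsilon)}{\Delta^\epsilon}
+\Gamma(1+\epsilon)\frac{m^2+y_T\cdot(y_T+k_{3T})}{\Delta^{1+\epsilon}}\right].
\end{equation}
Its pole equals that of $\Pi$, as the Ward identity requires. We integrate
$\Gamma(\epsilon)\Delta^{-\epsilon}$ by parts in $x$. The boundary term at $x=1$
is $\Pi(k_2^2)$. In the remainder we use
$x\partial_x\Delta-\Delta=-m^2-\bar z^2x^2k_1^2-z\bar zk_3^2$, and the mass
cancels in the numerator. For transverse $k_3$, which is the only case needed,
\begin{equation}
\begin{split}
B&=Z_{k_2}-aT_F\,r(k_1,k_3),\\
r&=8\int_0^1\!\dd z\,\dd x\,z\bar z^2\,
\frac{\bar zx^2k_{1L}^2+2zk_3^2+x(2z-1)\,k_1\cdot k_3}{\Delta},
\end{split}
\label{eq:r}
\end{equation}
where $k_{1L}$ is the longitudinal part of $k_1$. In $d$ dimensions $1/\Delta$
stands for $\Gamma(1+\epsilon)/\Delta^{1+\epsilon}$. The factor $Z_{k_2}$
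cancels the dressing of gluon 2, so that $BD(k_2^2)=(1-aT_Fr)/k_2^2$.

Take $s_1>s_2$. The colour trace gives $C_FC_A/2$, and the orientation and
ordering signs give $\eta_1\eta_3$. The sum over transverse positions is
$(1-e_1)(1+e_2)(1-e_3)=2\,\mathrm{Re}\,(1-e_1)(1-e_3)$. In
Eq.~(\ref{eq:vertex}), $i\,n\cdot k_j$ acts as $\partial/\partial s_j$, so one
line integral reduces to its end points. The end point $s_1=L'$ does not
contribute to $K$, because at $t=L$ the two positions of gluon 3 cancel up to
$b^2/(LL')$. Adding the mirror diagram, we obtain
\begin{equation}
\ln W_3=g^4C_FC_A\int\dd s_1\dd t\,
\Bigl\{[B]_{s_2=0}-[B+\tilde B]_{s_2=s_1}\Bigr\}.
\label{eq:W3}
\end{equation}
Here $[B]$ is the Fourier transform of
$B\,D(k_1^2)D(k_2^2)D(k_3^2)\,\mathrm{Re}\,(1-e_1)(1-e_3)$ to the longitudinal
positions of the three attachments.

\paragraph{The end point $s_2=0$.}
Consider a Gaussian $\exp(-\sum\tau_ik_i^2)$, and set
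$U=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1$. Its longitudinal transform is
$e^{-\tau_2\sigma/4U}/(16\pi^2U)$. The integral over $\sigma<LL'$ is
\begin{equation}
\frac{1}{4\pi^2\tau_2}\Bigl(1-e^{-\tau_2LL'/4U}\Bigr).
\end{equation}
Writing $1/\tau_2=\int_0^\infty\dd\lambda\,e^{-\tau_2\lambda}$ shows that $k_1$
and $k_3$ are transverse, while $k_2^2$ is shifted to $k_2^2+\lambda$. For the
term $1/k_2^2$ the cutoff is needed. It gives $\ell-\ln(4\tau_1\tau_3k_2^2)$,
whose average is $\ell+\ln[S_1S_3/(b_0^2k_2^2)]$. For the term $r/k_2^2$ the
$\lambda$ integral converges without the cutoff, and is
\begin{equation}
h(k_1,k_3)=8\int_0^1\!\dd z\,\dd x\,z\bar z^2\,
\frac{2zk_3^2+x(2z-1)\,k_1\cdot k_3}{\Delta_0}
\ln\Bigl(1+\frac{\Delta_0}{z\bar zx\,k_2^2}\Bigr),
\label{eq:h}
\end{equation}
with $\Delta_0=m^2+\bar z\bar x(\bar zxk_1^2+zk_3^2)$. The logarithm $\ell$
cancels against Eq.~(\ref{eq:K2}), and the sum of the two contributions is
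\begin{equation}
4C_FC_Aa^2\int\frac{\dd^2k_1\,\dd^2k_3}{\pi^2S_1S_3}\,(1-e_1)
\Bigl\{2V-(1-e_3)\Bigl[V+\ln\frac{k_2^2}{S_1}+aT_Fh\Bigr]\Bigr\}.
\label{eq:sum}
\end{equation}
To bring it to the form of Eq.~(\ref{eq:K}) we use
$(1-e_1)(1-e_3)=(1-e_1)+(1-e_3)-(1-e_1e_3)$ and
$V(S_1,S_3)-V(S_3,S_1)=\ln(S_3/S_1)$. By Eq.~(\ref{eq:P}), the quark loop in the
two propagators turns a function $f(S_1,S_3)$ into
\begin{equation}
\{f\}=\int_{4m^2}^\infty\frac{\dd M^2}{M^2}\,\rho
\left[\frac{k_1^2\,f(k_1^2+M^2,k_3^2)}{k_1^2+M^2}
+\frac{k_3^2\,f(k_1^2,k_3^2+M^2)}{k_3^2+M^2}\right].
\end{equation}
Equation~(\ref{eq:sum}) then adds $a^2C_A(-\pi^2/3+aT_FF)$ to $\A$, with $a$
normalised as $a_0/Z_{k=0}$, and
\begin{align}
F(q^2)&=\int\frac{\dd^2k}{\pi k^2}
\left[H_1(q,k)-\frac{q^2\,H_2(k,q-k)}{k^2+(q-k)^2}\right],\label{eq:F}\\
H_1(k_1,k_3)&=\Bigl\{2\ln\frac{k_2^2}{S_3}\Bigr\}+h(k_1,k_3)+h(k_3,k_1),\\
H_2(k_1,k_3)&=\Bigl\{\frac{S_1+S_3}{S_1-S_3}\ln\frac{S_1}{S_3}
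+\ln\frac{k_2^4}{S_1S_3}\Bigr\}+h(k_1,k_3)+h(k_3,k_1).\label{eq:H2}
\end{align}
In these formulae $k_2^2=(k_1+k_3)^2$. The constant $-\pi^2/3$ is the same
integral without the quark loop (see Appendix~\ref{app:massless}).

The integral (\ref{eq:F}) is finite. At $k\to0$ its two terms cancel. For
$k\to\infty$ the second term is integrable, and the first is governed by the
limit in which one argument of $H_1$ is soft. Equation~(\ref{eq:r}) gives
$r(0,k_3)=2k_3^2[P(k_2^2)-P(k_3^2)]/(k_2^2-k_3^2)$, so that $h(k,0)=0$ and
\begin{equation}
h(0,k)=2\int_{4m^2}^\infty\frac{\dd M^2}{M^2}\,\frac{\rho\,k^2}{k^2+M^2}
\ln\Bigl(1+\frac{M^2}{k^2}\Bigr).
\end{equation}
This cancels $\{2\ln(k_2^2/S_3)\}$ for each value of $M^2$. The cancellation also
holds in $d$ dimensions, and therefore leaves no finite remainder.

\paragraph{The end point $s_2=s_1$.}
Here gluons 1 and 2 are at the same longitudinal point, and $k_3=q$ is transverse
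as in single exchange. The weight reduces to $1-e_3$ by the symmetry
$1\leftrightarrow2$. Put $k=k_1$ and $p=k+q$. Together with single exchange, this
term gives
\begin{equation}
\frac{a_0(1-2G)}{1+\Pi_{\rm tot}}
-2a^3C_AT_F\int\frac{\dd^dk}{\pi^{d/2}}\frac{r(k,q)}{k^2p^2},
\qquad
G=-g^2C_A\int\frac{\dd^dk}{(2\pi)^d}\frac{D_\perp(k)}{p^2},
\label{eq:pinch}
\end{equation}
where $D_\perp$ is the propagator projected transversally to $q$. Up to purely
gluonic terms, the first part is $a_0/X$ with $X=(1+G)^2(1+\Pi_{\rm tot})$. This
is the combination familiar from the pinch technique~\cite{Corn,BP}. The
background--quantum identity~\cite{GHS,BP} states that in a covariant gauge $X$
is the inverse dressing function of the background-field propagator. Further
corrections to $G$ contain no quark loop at this order. In the Landau gauge,
$\hat a(q^2)=a_0/X_{\rm Landau}$ was computed at two loops with exact mass
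dependence by Jegerlehner and Tarasov~\cite{JT} (see Appendix~\ref{app:bf}).

It remains to convert $X$ between the two gauges. Let
$\Theta_{\mu\nu}(q)=Z_q(q^2\delta_{\mu\nu}-q_\mu q_\nu)$ and
$\Theta'=\Theta(p)-\Theta(q)$. By the Ward identities of the action with the
quark loop included, contraction with $k$ reduces both the three-gluon vertex and
the tadpole to $\Theta'$. A change $f(k^2)k_\mu k_\nu$ of the propagator thus
changes the self-energy tensor by
$-g^2C_A\int_k f\,[\Theta'D(p)\Theta'-\Theta']$, where $D(p)$ is the propagator
matrix. Projection transverse to $q$ replaces $p_\mu p_\nu/p^2$ by
\begin{equation}
\kappa=\frac{k^2-(k\cdot q)^2/q^2}{(d-1)\,p^2},
\end{equation}
and $G$ changes by $-g^2C_A\int_kf\kappa$. We take the longitudinal part of the
propagator to be $\xi k_\mu k_\nu/(k^4Z_k)$ and integrate over $0<\xi<1$:
\begin{equation}
\frac{X}{a_0}-\frac1{\hat a}=-C_A\int\frac{\dd^dk}{\pi^{d/2}k^4}\,\frac{Z_q}{Z_k}
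\left[4\kappa-1+\frac{Z_q}{Z_p}\frac{q^2}{p^2}\Bigl(1-\frac\kappa2\Bigr)\right].
\label{eq:gauge}
\end{equation}

We expand this in $Z_q/Z_k=1+aT_F[P(k^2)-P(q^2)]$. For $x=k^2/q^2$ and
$x_>=\max(1,x)$, the four-dimensional angular averages are
\begin{equation}
\Bigl\langle\frac{q^2}{p^2}\Bigr\rangle=\frac1{x_>},\qquad
\langle4\kappa\rangle=\frac{x}{x_>}\Bigl(1-\frac{x}{3x_>^2}\Bigr),\qquad
\Bigl\langle\frac{\kappa q^2}{p^2}\Bigr\rangle=\frac{x}{4x_>^2}.
\end{equation}
In the term containing $P(p^2)-P(q^2)$ we integrate over $p$ instead. With
$x=p^2/q^2$, the averages are $\langle q^4/k^4\rangle=1/(x_>|1-x|)$ and
$\langle\kappa q^4/k^4\rangle=1/(4x_>^2)$.

The region $k^2>\Lambda^2\gg q^2,m^2$ must be kept in $d$ dimensions. There
$4\kappa-1\to2\epsilon/d$, which contributes $1/2$ at zeroth order. The
four-dimensional region contributes $5/4$, so the integral in
Eq.~(\ref{eq:gauge}) is $7/4$ at this order. At first order we combine it with
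the second term of Eq.~(\ref{eq:pinch}), in which $r\to k_L^2P'(k^2)/2$. Their
sum is a total derivative,
\begin{equation}
-\frac2d\int_{\Lambda^2}^\infty\!\dd k^2\,\frac{\dd}{\dd k^2}
\Bigl[(k^2)^{-\epsilon}\bigl(P(k^2)-P(q^2)\bigr)\Bigr]
\to\frac{P(\Lambda^2)-P(q^2)}{2},
\end{equation}
and the ultraviolet poles cancel. Up to purely gluonic terms of order $a^3$,
Eq.~(\ref{eq:pinch}) becomes $\hat a+\frac74C_A\hat a^2+a^3C_AT_FE$, with
\begin{align}
E(q^2)&=\int_0^\infty\!\dd x\,w(x)\bigl[P(xq^2)-P(q^2)\bigr]
+\lim_{\Lambda\to\infty}\left[\frac{P(\Lambda^2)-P(q^2)}{2}-J\right],\label{eq:E}\\
J&=2\int_{k^2<\Lambda^2}\frac{\dd^4k}{\pi^2}\,\frac{r(k,q)}{k^2(k+q)^2},\\
w(x)&=\theta(1-x)\Bigl[\frac34-\frac x3+\frac1{1-x}\Bigr]
+\theta(x-1)\Bigl[\frac5{12x^2}+\frac1{x(x-1)}\Bigr].
\end{align}

\section*{Results}
The sum of all contributions, expressed through the coupling $\hat a(q^2)$, is
\begin{equation}
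\boxed{\;\A(q^2)=\hat a+\Bigl(\frac74-\frac{\pi^2}{3}\Bigr)C_A\,\hat a^2
+\hat a^3\Bigl[c_0\,C_A^2+C_AT_F\sum_{i=1}^{n_f}\Phi\Bigl(\frac{q^2}{m_i^2}\Bigr)\Bigr]
+\mathcal O(a^4),\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
\Phi=E+F+\frac{2\pi^2}{3}P(q^2),
\label{eq:Phi}
\end{equation}
and $E$ and $F$ are given in Eqs.~(\ref{eq:E}) and~(\ref{eq:F}). The last term of
Eq.~(\ref{eq:Phi}) removes the part of $F$ already contained in $\hat a^2$. The
number $c_0$ comes from purely gluonic diagrams. It is fixed by the massless
kernel, and cancels in the mass correction
\begin{equation}
K(b;m_i)-K(b;0)=-8C_F\int_0^\infty\frac{\dd q}{q}\,\bigl[1-J_0(qb)\bigr]
\bigl[\A(q^2;m_i)-\A(q^2;0)\bigr].
\label{eq:dK}
\end{equation}
Both terms are expanded in the same $n_f$-flavour $\overline{\rm MS}$ coupling,
and the integral converges.

Equations~(\ref{eq:main})--(\ref{eq:dK}) give the complete mass dependence
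through three loops, including the terms with one charm and one bottom loop. At
order $a^2$ they reduce to the dispersive form of the two-loop kernel. The
remaining anomalous dimensions needed at N$^3$LL accuracy are independent of the
masses, and the two-loop boundary terms for $Z$ production at $\pt\sim m$ are
given in Ref.~\cite{PSST}. The kernel for gluon-initiated processes follows by
replacing the overall factor $C_F$ by $C_A$.

\paragraph{Massless limit.}
For $m\to0$ the integrals are evaluated in Appendix~\ref{app:massless}:
\begin{equation}
E=-\frac43-\frac{32}{3}\zeta_3,\qquad
F+\frac{2\pi^2}{3}P=\frac43+\frac{56}{3}\zeta_3,\qquad
\Phi(\infty)=8\zeta_3 .
\label{eq:massless}
\end{equation}
In this limit, and through order $a^3$, Eq.~(\ref{eq:K}) implies
$4C_F\A=\Gamma_{\rm cusp}+2\beta_0d_2a^3$ at $\mu=q$, where
$d_2=C_F[(\frac{808}{27}-28\zeta_3)C_A-\frac{224}{27}T_Fn_f]$ is the two-loop
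constant of the kernel~\cite{BN}. With the three-loop cusp anomalous
dimension~\cite{MVV}, the coefficient of $a^3C_AT_Fn_f$ in $\A$ must be
\begin{equation}
\Bigl(-\frac{418}{27}+\frac{40\pi^2}{27}-\frac{56}{3}\zeta_3\Bigr)
+\Bigl(-\frac{2848}{81}+\frac{56}{3}\zeta_3\Bigr)
=-\frac{4102}{81}+\frac{40\pi^2}{27}.
\end{equation}
The three terms of Eq.~(\ref{eq:main}) give
\begin{equation}
\Bigl(-\frac{158}{9}-8\zeta_3-\frac{2050}{81}\Bigr)
-\frac{40}{9}\Bigl(\frac74-\frac{\pi^2}{3}\Bigr)+8\zeta_3
=-\frac{4102}{81}+\frac{40\pi^2}{27}.
\end{equation}
The known value was not used in the derivation, and the agreement tests every
class of diagrams. At order $a^2$, Eq.~(\ref{eq:main}) likewise gives the known
coefficient $(\frac{67}{9}-\frac{\pi^2}{3})C_A-\frac{20}{9}T_Fn_f$.

\paragraph{Large-mass limit.}
For $q\ll m$ the function $\Phi$ vanishes, and $\hat a$ becomes the coupling of
the theory without the heavy quark. With $c_m=1/(15m^2)$, the leading corrections
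for small momenta are
\begin{equation}
P=4c_mk^2,\qquad r=c_m\bigl(2k_{1L}^2+8k_3^2-k_1\cdot k_3\bigr).
\end{equation}
The term $k_1\cdot k_3$ is the vertex of the operator $F^3$, and the others come
from $(D^\mu F_{\mu\nu})^2$. Only terms non-analytic in $q^2$ contribute to a
power tail in $b$. Those proportional to $c_mq^2\Lm$, with $\Lm=\ln(m^2/q^2)$,
are derived in Appendix~\ref{app:heavy} and listed in Table~\ref{tab:heavy}.

The operator $(D^\mu F_{\mu\nu})^2$ can be removed with the equations of motion,
which leave only light-quark operators and contact terms on the contour. Its
entries must therefore add up to zero, and they do. This tests the mass
dependence of Eq.~(\ref{eq:E}) against that of Ref.~\cite{JT}.

\begin{table}[ht]
\centering
\caption{Coefficients of $a^3C_AT_F\,c_mq^2\Lm$ in $\A$ for $q\ll m$, at fixed
$\mu$.\label{tab:heavy}}
\medskip
\begin{tabular}{lcc}
\toprule
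 & $(D^\mu F_{\mu\nu})^2$ & $F^3$\\
\midrule
Product of one-loop self-energies & $88/3$ & $0$\\
Two-loop self-energy & $-59/3$ & $1$\\
Integral over $w$ in $E$ & $17/3$ & $0$\\
Integral $-J$ in $E$ & $-46/3$ & $-1$\\
$F$ & $0$ & $41/30-\Lm$\\
\midrule
Total & $0$ & $41/30-\Lm$\\
\bottomrule
\end{tabular}
\end{table}

The product with a massless quark loop adds $-\frac{32}{3}a^3T_F^2n_lc_mq^2\Lm$
for $n_l$ light flavours. The transform $\int\dd^2q\,e^{iq\cdot b}/\pi$ maps
$\Lm$ to $4/b^2$ and $\Lm^2$ to $(8/b^2)\ln(m^2b^2/b_0^2)$. For $mb\gg1$ the
kernel thus equals the $n_l$-flavour kernel, plus the $b$-independent threshold
term of Ref.~\cite{HPS}, plus
\begin{equation}
\frac{16\,C_FT_F\,a^3}{15\,m^2b^2}
\left[C_A\Bigl(\frac{41}{30}-2\ln\frac{m^2b^2}{b_0^2}\Bigr)-\frac{32}{3}T_Fn_l\right],
\label{eq:tail}
\end{equation}
up to higher powers of $1/(mb)$. At two loops $P$ is analytic for $|q^2|<4m^2$,
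and the corresponding correction falls as $e^{-2mb}$. The power tail is a new
feature of the three-loop order.

\paragraph{Size of the effect.}
The following is an order-of-magnitude estimate. For $l=\ln(\Lambda^2/m^2)\gg1$,
Eq.~(\ref{eq:P}) gives
$\int_0^{\Lambda^2}\dd q^2P/q^2=\frac43(\frac12l^2-\frac53l+\frac{28}{9})$. A
sharp flavour threshold at $q=m$ omits the constant, and so displaces the
two-loop kernel at large $b$ by $\frac{448}{27}C_FT_Fa^2$. For the bottom quark,
with $\alpha_S=0.22$ and $\ln(m_Z^2/m^2)=5.9$, this is $2\%$ of the $b$-space
cross section. At three loops, the product of one-loop terms alone corrects the
heavy-quark term by a fraction $2a[(\frac{67}{9}-\frac{\pi^2}{3})C_A-\frac{20}{9}T_Fn_l]\simeq0.3$.
The Sudakov exponent at $b\sim1/m$ is of order one, so the three-loop mass terms
correspond to a few times $10^{-4}$ in \asmz. This is comparable to the
flavour-model uncertainties of Refs.~\cite{CFS,ATLAS}. The actual shift depends
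on how much is absorbed by the other parameters of the fit.

\section*{Conclusions}
We have computed the heavy-quark mass dependence of the Collins--Soper kernel at
three loops, for all colour factors and arbitrary $mb$. The result,
Eq.~(\ref{eq:main}), is one order beyond the previously known mass dependence. It
reproduces the massless three-loop coefficient, satisfies the constraint from the
equations of motion at order $1/m^2$, and gives the power tail of
Eq.~(\ref{eq:tail}).

Together with Ref.~\cite{PSST}, it allows the $Z$-boson \pt{} distribution to be
resummed at N$^3$LL accuracy with massive quarks. At that accuracy, the threshold
prescriptions used in present determinations of \asmz{} can be replaced by a
calculation. The numerical tabulation of the single function $\Phi$ and a new fit
to the Tevatron and LHC data have not been carried out here. They are needed to
establish the change in the value and uncertainty of \asmz.

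\appendix
\section{Background-field coupling}
\label{app:bf}
This Appendix states the result of Ref.~\cite{JT}. With $a$ the $n_f$-flavour
$\overline{\rm MS}$ coupling at $\mu=q$, and $l_i=\ln(q^2/m_i^2)$, one has
$\hat a=a+c_1a^2+(c_2+c_1^2)a^3$, where
\begin{align}
c_1&=\tfrac{205}{36}C_A+T_F\sum_i\bigl[P_i(q^2)-\tfrac43l_i\bigr],\\
c_2&=\bigl(\tfrac{2687}{72}-\tfrac{57}{8}\zeta_3\bigr)C_A^2
-T_F\sum_i\bigl[\Pi_{2,i}+(\tfrac{52}{3}+\tfrac{20}{3}l_i)C_A+(\tfrac{55}{3}+4l_i)C_F\bigr].
\end{align}
Define $z=-q^2/(4m^2)$ and $y=(\sqrt{1-1/z}-1)/(\sqrt{1-1/z}+1)$. Then
\begin{align}
\Pi_2={}&\frac{1+2z}{3z^2}\bigl[(C_A+4C_F)\Sigma-(C_A-2C_F)(1-2z)I\bigr]\nonumber\\
&+\frac{2C_A}{9z}\Bigl\{39+3\tilde I-\bigl[4z^2+134z+57-12(2-5z)z\mathcal G\bigr](1-z)\mathcal G\nonumber\\
&\qquad\qquad+2\bigl[z^2+18z+9-3(3+8z)(1-z)\mathcal G\bigr]\ln(-4z)\Bigr\}\nonumber\\
&+\frac{2C_F}{3z}\Bigl\{13-\bigl[6(3+2z)+(7+8z-48z^2)\mathcal G\bigr](1-z)\mathcal G\Bigr\},
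\label{eq:Pi2}
\end{align}
with $\mathcal G=2y\ln y/(y^2-1)$, $A_1=\ln(1-y)+2\ln(1+y)$,
$A_2=\mathrm{Li}_2(y)+2\,\mathrm{Li}_2(-y)$, and
\begin{align}
\Sigma&=\frac{1-y^2}{y}\Bigl[A_2+\bigl(A_1-\tfrac34\ln y\bigr)\ln y\Bigr],\nonumber\\
I&=6\bigl[\zeta_3+4\,\mathrm{Li}_3(-y)+2\,\mathrm{Li}_3(y)\bigr]-8A_2\ln y-2A_1\ln^2y,\\
\tilde I&=6\zeta_3-6\,\mathrm{Li}_3(y)+6\,\mathrm{Li}_2(y)\ln y+2\ln(1-y)\ln^2y.\nonumber
\end{align}
A massless flavour contributes $-\frac{20}{9}T_F$ to $c_1$, and
$-T_F[(\frac{158}{9}+8\zeta_3)C_A+(\frac{55}{3}-16\zeta_3)C_F]$ to $c_2$.

\section{Massless limit}
\label{app:massless}
We set $q^2=1$, so that $P(k^2)-P(q^2)=\frac43\ln k^2$.

\paragraph{The function $E$.}
Since $\int w\ln x\,\dd x=-\frac14$, the first term of Eq.~(\ref{eq:E}) is
$-\frac13$. In $J$ we put $v=1-\bar zx$, $u=z/v$ and $k'=k+uq$, with
$k'^2=u\bar uy$. Then $\Delta=vu\bar u(1+\bar vy)$ and
$1/(k^2p^2)=(u/k^2+\bar u/p^2)/(k'^2+u\bar u)$. We symmetrise in
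$k\leftrightarrow-p$, and integrate over the direction of $k'$ and over $u$. With
$t=y/(1+y)$ and $\phi(t)=-\ln\bar t-t-t^2/2$, the result is
\begin{equation}
\begin{split}
\frac J8=\int_0^{e^2\Lambda^2}\!\!\frac{\dd y}{1+y}\int_0^1\frac{v\,\dd v}{1+\bar vy}
\Bigl\{&\frac{\bar v^2yt}{2}-\frac{\bar v^2}{3}\bigl[\phi(t)+y^3\phi(\bar t)\bigr]+2t(v-\bar v)\\
&-2\bar v\,(y\ln t+\ln\bar t)+\bar v(v-\bar v)\bigl[\phi(t)-y^2\phi(\bar t)\bigr]\Bigr\}.
\end{split}
\end{equation}
The factor $e^2$ in the cutoff comes from $\int\dd u\ln(u\bar u)=-2$. The five
terms give, in order,
\begin{equation}
\frac{\ln\Lambda^2}{12}+\frac56-\frac{\zeta_2}{2},\qquad
\frac{\zeta_2}{2}-\frac{2\zeta_3}{3}-\frac1{24},\qquad
4-2\zeta_2,\qquad 1,\qquad 2\zeta_3+2\zeta_2-\frac{17}{3}.
\end{equation}
Hence $J=\frac23\ln\Lambda^2+\frac{32}{3}\zeta_3+1$ and
$E=-\frac43-\frac{32}{3}\zeta_3$.

\paragraph{The function $F$.}
Regard $k_3/k_1$ as a complex number, and let $l=\ln(k_3^2/k_1^2)$. In this
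variable Eq.~(\ref{eq:F}) is $\int\dd l\,\langle H_1-H_2/2\rangle$, with
symmetric limits. The bracket denotes the azimuthal average, and
$q^2=k_1^2$ in $H_1$ while $q^2=k_2^2$ in $H_2$. Define
$\chi=\ln[k_2^2/\max(k_1^2,k_3^2)]$ and $\nu=|l|/(e^{|l|}-1)$. Then
$\langle\chi\rangle=0$ and $\langle\chi^2\rangle=2\,\mathrm{Li}_2(e^{-|l|})$.
Without the quark loop the integral is $-\int\nu\,\dd l=-\pi^2/3$. With it, there
are three contributions to $F+\frac{2\pi^2}{3}P$.

First, replacing $\{f\}$ by $[P(k_1^2)+P(k_3^2)-2P(q^2)]f$ gives
\begin{equation}
\frac43\int\dd l\,\bigl[2\langle\chi^2\rangle+2\theta(l)\,l\nu\bigr]=16\zeta_3 .
\end{equation}

Second, the rest of $\{f\}$ shifts one $\ln S_i$ by $\delta=\ln(1+y)$, with
weight $\frac43\dd y/[y(1+y)]$. The averages of $\delta$ and $\delta^2$ with this
weight are $\frac43\zeta_2$ and $\frac83\zeta_3$. A shift changes
$\int l\coth(l/2)\,\dd l$ by $\delta^2$. The two lines therefore give
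$-\frac83\zeta_3-\frac43\zeta_2\int\dd l$.

Third, $h$ combines with this last term into
$\int\dd l\,[\langle h\rangle-\frac83\zeta_2\theta(l)]\equiv8N$. We join
$1/k_2^2$ and $1/\Delta$ with a Feynman parameter $y\in(x,1)$, integrate over
$\lambda$ and $k_3$ at $k_1^2=1$, and put $x=uy$:
\begin{equation}
N=\zeta_3-\int_0^1\frac{\dd u\,\dd y}{1-uy}
\Bigl\{f_1(u)+u\bigl[f_2(u\bar y)-f_2(u)+\tfrac16\ln\bar y\bigr]\Bigr\},
\end{equation}
where
\begin{align}
f_1(u)&=\int_0^1\!\dd z\,2z\bar z\ln\Bigl(1+\frac{u\bar z}{z}\Bigr)
=\sum_{j\ge1}\frac{2(1-\bar u^j)}{j(j+2)(j+3)},\\
f_2(u)&=\int_0^1\!\dd z\,\bar z(2z-1)\ln\Bigl(1+\frac{u\bar z}{z}\Bigr)
=-\frac{17}{36}+\sum_{j\ge1}\frac{(j+1)\bar u^j}{j(j+2)(j+3)}.
\end{align}
Term-by-term integration gives $\frac13\zeta_3-\frac1{12}$ for $f_1$,
$\frac16\zeta_2-\frac1{12}$ for the two terms with $f_2$, and $-\frac16\zeta_2$
for the logarithm. Thus $8N=\frac{16}{3}\zeta_3+\frac43$. The three
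contributions add up to $\frac{56}{3}\zeta_3+\frac43$, as stated in
Eq.~(\ref{eq:massless}).

\section{Large-mass limit}
\label{app:heavy}
The product of the gluonic and heavy-quark one-loop terms gives
$2\cdot\frac{11}{3}\cdot4=\frac{88}{3}$ in Table~\ref{tab:heavy}. Expanding
Eq.~(\ref{eq:Pi2}), the logarithmic term of $\Pi_2$ is
$\frac{224}{45}C_Az\ln(-4z)$, so that the second row adds up to $-\frac{56}{3}$.
Its $F^3$ part is the one-loop contraction of the $F^3$ vertex with the tree
vertex $2(k_1\cdot e)\,\delta^{\mu\nu}-2(q^\mu e^\nu-q^\nu e^\mu)$, where $e$ is
the external polarisation. The two structures give $\frac13$ and $\frac23$.

The third row follows from $w\to17/(12x^2)$ at large $x$. For the fourth, the
logarithmic parts of $\int\dd^4k\,(1,\,k\cdot q,\,k_L^2)/(\pi^2k^2p^2)$ are
$(1,\,-q^2/2,\,-q^2/6)\,\Lm$.

In $F$ we separate the integral at $k=k_0$, with $q\ll k_0\ll m$. Below $k_0$,
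Eq.~(\ref{eq:h}) becomes
\begin{equation}
h=c_m\bigl(8k_3^2-k_1\cdot k_3\bigr)\ln\frac{m^2}{k_2^2}
-\frac{77}{30}\,c_m\,k_1\cdot k_3+\text{const}\cdot c_mk_3^2 .
\end{equation}
The terms $k_i^2\ln k_2^2$ cancel against those of $\{f\}$, and the other terms
without $k_1\cdot k_3$ leave no logarithm of $q^2$. The terms with
$k_1\cdot k_3$ give $2c_mq^2\Lm$ from $H_1$, and
$-c_mq^2(\Lm+\frac{77}{30})\ln(k_0^2/q^2)$ from $H_2$.

Above $k_0$, the only logarithm of $q^2$ is the explicit $\ln k_2^2$ in $H_2$.
Its coefficient is $4P(k^2)-2r_0$, where $r_0$ is the value of $r$ at $k_2=0$,
\begin{equation}
r_0=\frac23\int_0^1\!\dd y\,\frac{(1+y\bar y-8y^2\bar y^2)\,k^2}{m^2+y\bar yk^2}.
\end{equation}
This region contributes
\begin{equation}
q^2\Lm\int_{k_0^2}^\infty\frac{\dd k^2}{k^4}\,(2P-r_0)
=c_mq^2\Lm\Bigl(\frac{29}{15}-\ln\frac{m^2}{k_0^2}\Bigr).
\end{equation}
The dependence on $k_0$ cancels in the non-analytic terms, and their sum is
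$c_mq^2\Lm\,(\frac{41}{30}-\Lm)$.

\end{document}
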